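\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Special values of $L$-functions for $GL_n\times GL_{n'}$ over CM fields and factorization of periods in irregular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jie Lin expressed critical values of $L(s,\Pi\times\Pi')$ over a CM field in terms of local periods of $\Pi$ and $\Pi'$, when both representations are cohomological and regular enough. We extend her factorization theorem and her formula, up to algebraic numbers, to every weakly regular polarized $\Pi$. The archimedean parameters of $\Pi$ may therefore be repeated, as they are for forms of weight one and for abelian surfaces. There is no condition on the spacing of these parameters, on the ranks, or on the relative position of $\Pi$ and $\Pi'$, and there is no non-vanishing hypothesis. The formula holds at each critical point $m\geq1$ for which $\Pi'$ is $2m$-regular.
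\end{abstract}

\section*{Introduction}

In her thesis \cite{Lin}, Jie Lin attached local periods $P^{(j)}(\Pi,\sigma)$ to a cohomological conjugate self-dual cuspidal representation $\Pi$ of $GL_n$ over a CM field. Building on \cite{Har97} and \cite{GH}, she wrote critical values of $L(s,\Pi\times\Pi')$ as monomials in these periods in three situations: $n'=1$, pairs in good position, and the point $s=1$. The formula for $GL_n\times GL_1$ which she assumed over general CM fields is the subject of \cite{GL}. The best result of this kind that we know is the theorem of Grobner, Harris, Lin and Raghuram stated in \cite[Theorem 1]{GHL}. It treats all critical points and all relative positions, for sufficiently regular cohomological representations. See also \cite{Fac} for the factorization and \cite{Rag} for ratios of critical values.

In all these works the archimedean parameters of $\Pi$ are distinct. Deligne's conjecture makes no such demand, and the demand excludes forms of partial weight one, abelian surfaces, and the tensor product of two forms of equal weight. Such representations do not occur in the Betti cohomology on which the known proofs rest. We extend Lin's results to all \emph{weakly regular} $\Pi$, for which each parameter occurs at most twice. This is the whole range of non-degenerate limits of discrete series of unitary groups.

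\paragraph{Theorems.}
Let $F$ be a CM field of degree $2d$ with a CM type $\Sigma$. We write $x\sim y$ if $x/y\in\Qb^\times$. Cuspidal representations are unitary, and $\Pi$ has infinity type $(z^{a_i(\sigma)}\bar z^{-a_i(\sigma)})_{1\le i\le n}$ at $\sigma\in\Sigma$, with $a_1(\sigma)\geq\dots\geq a_n(\sigma)$. \emph{Polarized} means conjugate self-dual of the usual sign, up to twist by a character. Let $J(\Pi,\sigma)$ consist of $0$, $n$ and the $j$ with $a_{n-j}(\sigma)-a_{n-j+1}(\sigma)\geq2$. The set $S$ is any finite set of places containing the archimedean and the ramified ones. The other notation is that of \cite{Lin} and is recalled in Section 1.

\begin{mthm}\label{A}
Let $\Pi$ be a weakly regular polarized cuspidal representation of $GL_n(\A_F)$ with central character $\xi_\Pi$. There are non-zero complex numbers $P^{(j)}(\Pi,\sigma)$, for $\sigma\in\Sigma$ and $j\in J(\Pi,\sigma)$, unique up to $\Qb^\times$, with the following properties.
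\begin{enumerate}
\item Let $\eta$ be a Hecke character of type $b$ and put $I(\sigma)=\#\{i: a_i(\sigma)+b(\sigma)<0\}$. If $m\geq1$ is critical for $\Pi\otimes\eta$, then
\[
L^S(m,\Pi\otimes\eta)\sim(2\pi i)^{mnd}\prod_{\sigma\in\Sigma}P^{(I(\sigma))}(\Pi,\sigma)\,p(\check\eta,\sigma)^{I(\sigma)}p(\check\eta,\bar\sigma)^{n-I(\sigma)}.
\]
\item $P^{(0)}(\Pi,\sigma)\sim p(\check\xi_\Pi,\bar\sigma)$ and $P^{(n)}(\Pi,\sigma)\sim p(\check\xi_\Pi,\sigma)$.
\end{enumerate}
\end{mthm}

When $\Pi$ satisfies Lin's hypotheses, uniqueness shows that these numbers are her local arithmetic automorphic periods, up to $\Qb^\times$.

\begin{mthm}\label{B}
Let $\Pi$ be as in Theorem \ref{A} and let $\Pi'$ be a polarized cuspidal representation of $GL_{n'}(\A_F)$. Let $m\geq1$ be critical for $\Pi\times\Pi'$, and assume that $\Pi'$ is $2m$-regular. Then
\[
L^S(m,\Pi\times\Pi')\sim(2\pi i)^{nn'md}\prod_{\sigma\in\Sigma}\Big(\prod_{j}P^{(j)}(\Pi,\sigma)^{sp(j,\Pi;\Pi',\sigma)}\prod_{k}P^{(k)}(\Pi',\sigma)^{sp(k,\Pi';\Pi,\sigma)}\Big).
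\]
\end{mthm}

The condition on $\Pi'$ is empty when $n'=1$. It is automatic when the pair is in good position, and at $m=1$ it only asks that $\Pi'$ be $2$-regular. So, away from the central point, all three of Lin's cases extend to irregular weight. Proposition \ref{factor} gives a version in which $\Pi'$ has no self-duality. In the following special case no new period appears.

\begin{mcor}\label{C}
In Theorem \ref{B}, suppose that $a_i(\sigma)-a_{i+1}(\sigma)\leq1$ for all $i$ and $\sigma$. Let $k(\sigma)$ be the number of parameters $b$ of $\Pi'$ at $\sigma$ with $a_1(\sigma)+b<0$. Then
\[
L^S(m,\Pi\times\Pi')\sim(2\pi i)^{nn'md}\prod_{\sigma\in\Sigma}p(\check\xi_\Pi,\sigma)^{2k(\sigma)-n'}P^{(k(\sigma))}(\Pi',\sigma)^n.
\]
\end{mcor}

The corollary applies to the base change to $F$, when it is cuspidal, of an automorphic abelian surface over the maximal totally real subfield. Here the type is $(\half,\half,-\half,-\half)$ and the CM period is algebraic. It also applies to a Hilbert newform of parallel weight one. If $\rho$ is the Artin representation of such a form, possibly icosahedral, we obtain $L^S(m,\Pi'\otimes\rho)\sim L^S(m,\Pi')^2$.

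One expects the formula for any two weakly regular polarized representations, at every critical point, and equivariantly under the Galois group. We do not prove this. The central point is left open, as are the points with $2m$ larger than the regularity of $\Pi'$. Our relations hold over $\Qb$, whereas Lin's hold over the coefficient field. Like \cite{Lin} and \cite{GHL}, we use the endoscopic classification, here only for quasi-split unitary groups \cite{Mok}.

\paragraph{Idea of the proof.}
There are three ingredients.

\textbf{Ingredient A} is the Rankin--Selberg integral for $U(r+1,r)\times GL_k$, with $k=r$ or $r+1$. We read it as a cup product in coherent cohomology, as Harris \cite{Har04} and Loeffler, Pilloni, Skinner and Zerbes \cite{LPSZ} did with integrals on $GSp_4$. For interlaced parameters, the $L$-value becomes the product of a period of each factor and an archimedean constant.

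\textbf{Ingredient B} is the non-vanishing of this constant. At a tempered base point we use positivity of matrix coefficients, following Harris and Li \cite{HL} and Sun \cite{Sun17}. We reach that point by translating symmetry breaking operators, an idea of Harris, Kobayashi and Speh (see \cite{KS}).

\textbf{Ingredient C} is a supply of auxiliary representations with non-zero central values. They come from Poincar\'e series, in the manner of Prasad and Schulze-Pillot \cite{PSP}.

As in \cite{Lin}, we add auxiliary summands until the parameters interlace. We then cancel the unknown factors in a cross ratio, a device of Chen \cite{Che}. Two parameters of $\Pi$ at distance $1$ force a central value into the argument. The order of the choices deals with this. We first choose summands $Y$ on the $GL_k$ side which do not vanish against $\Pi$. We then choose summands $X$ on the unitary side which do not vanish against the $Y$. Everything else is filled by characters, which only contribute values at $s=1$. Comparing the cases $k=r$ and $k=r+1$ gives the second part of Theorem \ref{A}.

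\paragraph{Plan for the text.}
Section 1 fixes notation. Section 2 proves Ingredient B and Section 3 proves Ingredient C. Ingredient A is in Section 4. We factorize in Section 5 and conclude in Section 6.

\section{Notation}

\subsection{Basic notation}
Let $F^+$ be the maximal totally real subfield of $F$ and $c$ the complex conjugation. Put $\check\Pi=\Pi^{c,\vee}$.

\begin{df}
An isobaric representation $\Pi$ of $GL_n(\A_F)$ has \emph{type} $a$ if $\Pi_\sigma$ is induced from the characters $z^{a_i(\sigma)}\bar z^{-a_i(\sigma)}$, where $a_1(\sigma)\geq\dots\geq a_n(\sigma)$ and the $a_i(\sigma)$ lie all in $\Z$ or all in $\half+\Z$. It is \emph{weakly regular} if $a_i(\sigma)>a_{i+2}(\sigma)$, and \emph{$N$-regular} if $a_i(\sigma)-a_{i+1}(\sigma)\geq N$, for all $i$ and $\sigma$.

A cuspidal $\Pi$ is \emph{orthogonal} if it has integral type and the Asai $L$-function $L(s,\Pi,\mathrm{As}^+)$ has a pole at $s=1$. In particular $\check\Pi\cong\Pi$. It is \emph{polarized} if it is the twist of an orthogonal representation by a Hecke character which has a type.
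\end{df}

All cuspidal representations of general linear groups below, including Hecke characters, are unitary and have a type. The representations $\Pi$ and $\check\Pi$ have the same type. A $1$-regular representation is cohomological up to a half-integral power of the norm, so its finite components are defined over $\Qb$ \cite{Clo}. If $\check\Pi\cong\Pi$ and some parameter is simple, then $\Pi$ is polarized, since its sign can be read from that archimedean component (cf.\ \cite[Corollary 2.5.5]{Mok}). In the two examples after Corollary \ref{C}, polarization follows from the symplectic pairing and its odd multiplier.

Orthogonal characters are base changes from $U(1)$. There are infinitely many of each integral type, even if ramification is allowed above only one split place.

\subsection{Gaps, intervals and split indices}
Put $a_0=+\infty$ and $a_{n+1}=-\infty$. The \emph{$j$-th gap} of $\Pi$ at $\sigma$ is $[a_{n-j+1}(\sigma),a_{n-j}(\sigma)]$. If $\Pi'$ has type $b$, the split index $sp(j,\Pi;\Pi',\sigma)$ is the number of $k$ such that $-b_k(\sigma)$ lies in this gap.

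For $m\geq\half$, the \emph{intervals} of $(\Pi',m)$ at $\sigma$ are
\[
[-b_k(\sigma)-m,\,-b_k(\sigma)+m],\qquad 1\leq k\leq n'.
\]
The point $m$ is critical for $\Pi\times\Pi'$ if and only if $m+a_i(\sigma)+b_k(\sigma)\in\Z$ and each interval is contained in a gap of $\Pi$. Hence only the indices $j\in J(\Pi,\sigma)$ occur in Theorem \ref{B}. The intervals have disjoint interiors if and only if $\Pi'$ is $2m$-regular. At a critical point $m\geq1$, the value $L^S(m,\Pi\times\Pi')$ is finite and non-zero \cite{JS81,Sha}.

\subsection{CM periods}
Let $\chi$ be a character of integral type $b$. Modulo $\Qb^\times$, the CM period $p(\check\chi,\sigma)$ depends only on $b$, is multiplicative in $\chi$, and is inverse to $p(\check\chi,\bar\sigma)$ \cite[\S4.1]{Lin}. Since $\C^\times/\Qb^\times$ is uniquely divisible, the notation extends to half-integral types with the same properties. Blasius's theorem \cite{Bla} says that, for $m\geq1$ critical,
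\begin{equation}\label{blasius}
L^S(m,\chi)\sim(2\pi i)^{md}\prod_{b(\sigma)<0}p(\check\chi,\sigma)\prod_{b(\sigma)>0}p(\check\chi,\bar\sigma).
\end{equation}
For half-integral $b$, apply the theorem to $\chi\|\cdot\|^{1/2}$ and use $p(\|\cdot\|,\sigma)\sim(2\pi i)^{-1}$.

\section{The archimedean factors}

\subsection{Cohomology spaces}
Consider $U(p,q)$, with maximal compact subgroup $K$ and complexified Lie algebra $\g=\mathfrak k\oplus\p^+\oplus\p^-$. The roots of $\p^-$ are the $e_i^--e_j^+$. A \emph{parameter} $\mu=(\mu^+;\mu^-)$ is a pair of strictly decreasing sequences in $\Z+\frac{p+q-1}2$, of lengths $p$ and $q$. Let $W(\mu)$ be the representation of $K$ with highest weight $\mu-\rho_c-\rho(\p^-)$. Put
\[
M(\mu)=U(\g)\otimes_{U(\mathfrak k+\p^-)}W(\mu),\qquad H^i(\mu,X)=\Ext^i_{\g,K}(M(\mu),X).
\]
The space $H^i(\mu,X)$ is the cohomology of the Dolbeault complex $\Hom_K(\wedge^\bullet\p^-\otimes W(\mu),X)$. For admissible $X$ it is dual to $H^{pq-i}(-\mu,X^\vee)$.

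Merge $\mu^+$ and $\mu^-$ into one decreasing sequence, choosing an order for each pair of equal entries. This gives a word $\epsilon$ in the signs $\pm$, a positive system, and a discrete series or non-degenerate limit $\pi(\mu,\epsilon)$. Those with a given infinitesimal character form a tempered $L$-packet. Let $R$ be the set of positive roots in $\p^-$. Its cardinality $q(\epsilon)$ is the number of pairs in $\epsilon$ with $-$ before $+$.

By results of Schmid and Williams \cite[Theorem 3.4]{Har90}, $H^i(\mu',\pi(\mu,\epsilon))$ vanishes unless $\mu'=\mu$ and $i=q(\epsilon)$. For $\mu'=\mu$ the whole complex is one line, in degree $q(\epsilon)$. It is spanned by the projection onto the minimal $K$-type. This $K$-type is the Cartan product of $W(\mu)$ with the $K$-type whose highest vector is $X_R=\bigwedge_{\alpha\in R}X_\alpha$.

\begin{lem}\label{positive}
For $x\in\exp\p_{\mathbb R}$, the compression of $\pi(\mu,\epsilon)(x)$ to the minimal $K$-type is positive definite.
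\end{lem}
\begin{proof}
For discrete series this is known from Flensted-Jensen's formula \cite{FJ}; see \cite[Theorem 1.5]{Sun09}. A limit is a direct summand of $\pi'\otimes V$. Here $\pi'$ is a discrete series for the same positive system, and $V$ is finite-dimensional with lowest weight the difference of the two parameters. Comparison of highest weights shows that the minimal $K$-type of the limit occurs once in $\pi'\otimes V$, inside the product of $V$ with the minimal $K$-type of $\pi'$. Finally, $x$ acts on $V$ by a positive definite operator.
\end{proof}

For $U(k,k)$, let $I(\mu)$ be the principal series induced from the characters $z^{\mu_j^+}\bar z^{-\mu_j^-}$. The representation of $GL_k(\C)$ induced from these characters is irreducible, so their order does not matter. We have $I(\mu)^\vee=I(-\mu)$.

\begin{lem}\label{shapiro}
We have $H^i(\mu',I(\mu))=0$ for $\mu'\neq\mu$, and $H^i(\mu,I(\mu))\cong\wedge^{i-k(k-1)/2}\C^k$.
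\end{lem}
\begin{proof}
Induce in stages through the Siegel parabolic $Q$. Its complexified Lie algebra is opposite to $\mathfrak k+\p^-$. Shapiro's lemma therefore identifies our space with the $(\mathfrak{gl}_k(\C),U(k))$-cohomology of the inducing representation, with coefficients in $W(\mu')^\vee\otimes\delta_Q^{1/2}$. The dual of this coefficient module has infinitesimal character $(\mu'^+,-\mu'^-)$. Now apply \cite[III.3.3]{BW}. The cohomology vanishes unless $\mu'=\mu$. In that case one Weyl element contributes. Since $\mu^+$ decreases and $-\mu^-$ increases, its length is $k(k-1)/2$. What remains is the cohomology of a split torus of rank $k$.
\end{proof}

\subsection{Non-vanishing of the local pairing}
Let $N=2r$ or $2r+1$, and consider $G_0=U(r,N-r)\subset G_1=U(r+1,N-r)$. Take $\lambda\in(\Z+\frac N2)^{N+1}$ and $\beta\in(\Z+\frac{N-1}2)^N$ with
\begin{equation}\label{chain}
\lambda_1\geq\lambda_2>\beta_1\geq\beta_2>\lambda_3\geq\lambda_4>\beta_3\geq\beta_4>\cdots.
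\end{equation}
Give $\lambda$ the signs $+-+\cdots$ and $\beta$ the signs $-+-\cdots$. The corresponding representations $\pi(\lambda)$ and $\pi(\beta)$ both have cohomology in degree $q=r(r+1)/2$. We consider two cases:
\begin{enumerate}
\item[(i)] $N=2r$, $X=\pi(\lambda)$ and $Y=I(\beta)$;
\item[(ii)] $N=2r+1$, $X=I(\lambda)$ and $Y=\pi(\beta)$.
\end{enumerate}
If two entries of the parameter of the principal series coincide, we assume that they are at distance $\half$ from both their neighbours in \eqref{chain}. In both cases $H^q(\lambda,X)$ and $H^q(\beta,Y)$ are lines. Let $\omega$ span the first.

\begin{prop}\label{arch}
There is a $(\g_0,K_0)$-map $\delta:M(\beta)\to M(\lambda)$, defined over $\Qb$, such that $T\circ\omega\circ\delta\neq0$ in $H^q(\beta,Y)$ for every non-zero continuous $G_0$-map $T:X\to Y$ of smooth representations.
\end{prop}
\begin{proof}
\emph{Step 1: the map $\delta$.} Filter $M(\lambda)$ by the degree in $\p_1^+/\p_0^+$. By Weyl's branching rule and Pieri's rule, the graded $\g_0$-module is the sum of the $M(\beta')$ with
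\[
\lambda_j^+>\beta_j'^+>\lambda_{j+1}^+,\qquad\lambda_j^->\beta_j'^->\lambda_{j+1}^-.
\]
The last $\beta_j'^-$ has no lower bound. Each $M(\beta')$ occurs once, in degree $\sum_j(\lambda_j^--\beta_j'^--\half)$. By \eqref{chain}, the $\beta'$ with the same infinitesimal character as $\beta$ arise by exchanging some pairs $\beta_{2j-1},\beta_{2j}$. Among them, $\beta$ is the only one of smallest degree. So $M(\beta)$ is a submodule of the corresponding primary summand of $M(\lambda)$. Let $\delta$ be the inclusion.

We have $H^\bullet(\beta',Y)=0$ for $\beta'\neq\beta$. Hence $\delta$ induces an isomorphism $\Ext^q_{\g_0,K_0}(M(\lambda),Y)\cong H^q(\beta,Y)$. It remains to prove that $T\circ\omega\neq0$ in the first group.

\emph{Step 2: the base point.} Suppose that $\lambda_{2j}=\beta_{2j-1}+\half$ for all $j$. Suppose also that the principal series is unitary, that is, $\beta^+=\beta^-$ in case (i) and $\lambda^+=\lambda^-$ in case (ii). Then $W(\beta)\subset W(\lambda)$. Identify the coordinate $e_j^+$ of $G_0$ with the coordinate $e^+_{j+1}$ of $G_1$. The sets $R$ for $\pi(\lambda)$ and $\pi(\beta)$ then coincide.

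Let $w$ be a highest vector of $W(\beta)$. The cocycle of $\pi(\lambda)$ sends $X_R\otimes w$ to a vector $v$. It is non-zero, because a Cartan projection kills no non-zero pure tensor. It generates a copy $\Lambda$ of the minimal $K_0$-type of $\pi(\beta)$ inside the minimal $K_1$-type of $\pi(\lambda)$. Let $\Phi_1(g)$ and $\Phi_0(g)$ be the compressions to $\Lambda$ of the two representations. By Lemma \ref{positive} and the Cartan decomposition,
\[
\int_{G_0}\operatorname{tr}\big(\Phi_1(g)\Phi_0(g)^*\big)\,dg>0.
\]
Such integrals of tempered matrix coefficients converge and are continuous on smooth vectors \cite[Chapter 7]{BP}. We obtain a continuous $G_0$-map $T_1:\pi(\lambda)\to\pi(\beta)$ with $T_1v\neq0$.

Now $X$ and $Y$ are multiplicity-free sums of members of the $L$-packets of $\pi(\lambda)$ and $\pi(\beta)$. By the main theorem of \cite{BP}, at most one pair in two tempered packets admits a non-zero continuous $G_0$-map, and the map is unique up to a scalar. So $\pi(\lambda)$ and $\pi(\beta)$ are summands of $X$ and $Y$, and $T$ is a non-zero multiple of $T_1$. The cochain $T\circ\omega\circ\delta$ is therefore non-zero. Its class is non-zero too, since the complex of $\pi(\beta)$ is concentrated in one degree.

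\emph{Step 3: translation in case (i).} Let $\beta_j$ be a simple entry of $\beta$ such that $\beta_j+\half$ is not an entry of $\lambda$. We deduce the assertion for $\beta$ from the assertion for $\beta+e_j$.

Let $V=\C^N$ and $\Omega=\sum_{a,b\leq N}E_{ab}\otimes E_{ba}+\frac{N-1}2$. The representation $Y\otimes V$ is filtered by principal series with parameters $\beta+e_l$, on which $\Omega$ acts by $\beta_l$. Put $f(t)=\prod_{l\neq j}(t-\beta_l)$. Then $f(\Omega)$ maps $Y\otimes V$ onto its summand $I(\beta+e_j)$. For any $\g_1$-module $Z$, the formula $\alpha_Z(z)=\sum_iE_{N+1,i}z\otimes e_i$ defines a $\g_0$-map $Z\to Z\otimes V$, natural in $Z$. Put
\[
T'=f(\Omega)\circ(T\otimes1)\circ\alpha_X:X\to I(\beta+e_j).
\]
We claim that
\begin{equation}\label{scalar1}
\sum_i(1\otimes e_i^*)\,T'(E_{i,N+1}x)=-\prod_{i}(\beta_j+\half-\lambda_i)\cdot Tx.
\end{equation}
For an arbitrary polynomial $f$, the left side is $T(u_fx)$ with $u_f\in U(\g_1)^{G_0}$. This algebra is generated by the centres of $U(\g_1)$ and $U(\g_0)$ \cite{Kno}. So $u_f$ acts through a universal polynomial in $(\lambda,\beta)$, which is determined by finite-dimensional representations. There the Gelfand--Tsetlin formulas (see \cite{Gou}) give
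\[
-\sum_lf(\beta_l)\frac{\prod_i(\beta_l+\half-\lambda_i)}{\prod_{h\neq l}(\beta_l-\beta_h)}.
\]
This divided difference is a polynomial, and for our $f$ it takes the value in \eqref{scalar1}. Hence $T'\neq0$.

By naturality, $T'\circ\omega=f(\Omega)\circ((T\circ\omega)\otimes1)\circ\alpha_{M(\lambda)}$. So $T'\circ\omega\neq0$ implies $T\circ\omega\neq0$. We reach the base point by raising first $\beta_{2j-1}$ and then $\beta_{2j}$ to $\lambda_{2j}-\half$, for each $j$.

\emph{Step 4: translation in case (ii).} Let $\lambda_i$ be a simple entry of $\lambda$ such that $\lambda_i-\half$ is not an entry of $\beta$. Put $\lambda'=\lambda-e_i$ and $V=\C^{N+1}$. On $X\otimes V^*$, the operator $\Omega=-\sum E_{ab}\otimes E_{ba}-\frac N2$ acts by $\lambda_l$ on the subquotient with parameter $\lambda-e_l$. For $f(t)=\prod_{l\neq i}(t-\lambda_l)$, the image of $f(\Omega)$ is the summand $I(\lambda')$. Let $T'$ be the restriction of $T\otimes e_{N+1}$ to this summand. We argue as in Step 3, now with the corner entry of $f(\Omega)$. Its universal polynomial is
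\[
\sum_lf(\lambda_l)\frac{\prod_j(\lambda_l-\beta_j-\half)}{\prod_{h\neq l}(\lambda_l-\lambda_h)}.
\]
Thus $T'\big(f(\Omega)(x\otimes e_{N+1}^*)\big)=\prod_j(\lambda_i-\beta_j-\half)\,Tx$, and $T'\neq0$.

Let $\omega'$ span $H^q(\lambda',I(\lambda'))$, and suppose that $T'\circ\omega'\neq0$. By adjunction $\omega'$ gives $\tilde\omega\in\Ext^q(M(\lambda')\otimes V,X)$. The class $T'\circ\omega'$ is the restriction of $T\circ\tilde\omega$ to $M(\lambda')\otimes e_{N+1}$, so $T\circ\tilde\omega\neq0$.

The module $M(\lambda')\otimes V$ is filtered by the $M(\lambda'+e_l)$, and $M(\lambda)$ is a quotient of it. Indeed, for $i$ even no other term has the same infinitesimal character. For $i$ odd, the span of the $e_l^+$ is a quotient of $V$ as a $(\mathfrak k_1+\p_1^-)$-module. By Lemma \ref{shapiro}, all $\Ext$ groups from the other terms to $X$ vanish. So $\tilde\omega$ is the pull-back of a multiple of $\omega$, and $T\circ\omega\neq0$. We reach the base point by lowering first $\lambda_{2j}$ and then $\lambda_{2j-1}$ to $\beta_{2j-1}+\half$, for each $j$.
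\end{proof}

\section{Zeta integrals and auxiliary representations}

\subsection{The integrals}
Let $G=U(r+1,r)$ and $H=U(k,k)$ be quasi-split over $F^+$, with $k=r$ or $r+1$. Let $G_0$ be the smaller of the two, embedded in the larger. Write $\A=\A_{F^+}$. From now on $S$ is a finite set of places of $F^+$. It contains the archimedean places, those dividing $2$ or the discriminant of $F$, and at least two split places. All data are unramified outside $S$.

Let $\tau_i$ be pairwise non-isomorphic cuspidal representations of $GL_{k_i}(\A_F)$, with $\sum k_i=k$. Let $s_i\in\half\Z_{\geq0}$, and assume that $\tau_i\not\cong\check\tau_j$ whenever $s_i=s_j=0$. Let $\tau$ be induced from the $\tau_i\|\cdot\|^{s_i}$, ordered by decreasing $s_i$. Let $I$ be the representation of $H(\A)$ induced from $\tau$ on the Siegel parabolic. For $f\in I$, let $E(f,z)$ be the Eisenstein series attached to $\tau\|\cdot\|^z$.

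Let $\pi$ be a cuspidal representation of $G(\A)$ with base change $\Psi$. For factorizable $\varphi\in\pi$ and $f$, spherical outside $S$, one has
\begin{equation}\label{unfold}
\int_{G_0(F^+)\backslash G_0(\A)}\varphi\,E(f,z)=c(\tau,z)\,L^S(\half+z,\Psi\times\tau)\prod_{v\in S}Z_v(W_v,f_v,z).
\end{equation}
See \cite{Tam,BAS,GRS,MS}. The integral vanishes if $\pi$ is not generic. Otherwise $\prod W_v$ is the Whittaker function of $\varphi$. The section $f_v$ is taken with values in the Whittaker model of $\tau_v$, and $Z_v$ is the integral of $W_vf_{v,z}$ over $G_0(F_v^+)$ modulo its maximal unipotent subgroup. The factor $c(\tau,z)$ is the inverse of
\[
L^S(1+2z,\tau,\mathrm{As})\prod_{i<j}L^S(1+s_i-s_j,\tau_i\times\tau_j^\vee).
\]
It is finite and non-zero at $z=0$, and it does not depend on $\pi$.

We use the following standard local facts. Assume that $\pi_v$ is tempered, or that the $\tau_{i,v}$ with $s_i=0$ are tempered.
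\begin{enumerate}
\item[(Z1)] If $v$ is archimedean or $k=r$, then $Z_v$ converges absolutely near $z=0$. This is because the exponents of generic unitary representations of general linear groups lie in $(-\half,\half)$. At $z=0$ it is a non-zero invariant bilinear form, continuous if $v$ is archimedean.
\item[(Z2)] Let $v$ be finite, and let $\pi_v$ and $\tau_v$ be defined over $\Qb$. There are $W_v$ and $f_v$ with algebraic values for which $Z_v$ is a constant in $\Qb^\times$. If $k=r$, then $Z_v(W_v,f_v,0)\in\Qb$ for all data with algebraic values.
\end{enumerate}
For the non-vanishing, recall the Gelfand--Kazhdan argument on the mirabolic subquotient of $G$. It shows that the restriction of $W_v$ to $GL_r$ can be any test function modulo the unipotent subgroup. One then takes $f_v$ with small support. For the last assertion, $Z_v$ is a rational function of $q_v^{-z}$ whose Laurent coefficients are finite sums of algebraic numbers.

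\subsection{Non-vanishing of central values}

\begin{prop}\label{aux}
Let $\Theta=\boxplus\,\Theta_i$ have rank $l$. Assume that the cuspidal representations $\Theta_i$ and $\check\Theta_i$ are all pairwise non-isomorphic. Let $a$ be a $(2l+1)$-regular integral type of rank $2l+1$. Then there is a tempered orthogonal cuspidal representation $\Psi$ of type $a$, unramified outside $S$, with
\[
L^S(\half,\Psi\times\Theta)\neq0.
\]
At each non-split finite place in $S$, its cuspidal support consists of unramified characters.
\end{prop}
\begin{proof}
Take $r=k=l$ and $\tau=\Theta$. The Eisenstein series $E(f)=E(f,0)$ is on the unitary axis, so it is integrable on $[H]=H(F^+)\backslash H(\A)$. The cuspidal datum has trivial stabilizer in the Weyl group. The constant term then shows that $f\mapsto E(f)$ is injective.

We choose functions $\phi_v$ on $G(F_v^+)$ such that $I_v(\phi_v|_H)\neq0$. Fix two split places $w_0,w$ in $S$.
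\begin{itemize}
\item For $v$ archimedean, let $\pi_v$ be the generic discrete series with infinitesimal character $a$. It is integrable \cite{HS}. By (Z1) there is a non-zero invariant form on $\pi_v\otimes I_v$. For tempered representations this implies that the integral of matrix coefficients is non-zero \cite[Theorem 7.2.1]{BP}. So a suitable $K$-finite matrix coefficient of $\pi_v$ will do.
\item At $w_0$ fix a supercuspidal Bernstein block. At the other finite places of $S\setminus\{w\}$ fix the block of unramified principal series. Each of these blocks contains a tempered generic representation. By (Z1) and Frobenius reciprocity, the compact induction of $I_v^\vee$ from $H$ to $G$ has a non-zero component in the block. This induced representation is a quotient of $C_c^\infty(G(F_v^+))\otimes I_v^\vee$. So we may take $\phi_v$ compactly supported, with right translates in the block.
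\item Outside $S$ take the characteristic function of the hyperspecial subgroup.
\item At $w$ take the characteristic functions $\phi_w^{(j)}$ of a decreasing sequence of compact open subgroups. We choose them so that their intersection is a small open subgroup of $H(F_w^+)$.
\end{itemize}
Put $\phi^{(j)}=\prod\phi_v$. For large $j$ its restriction $\phi_H$ to $H(\A)$ does not depend on $j$. Choose $f$ and $h_0\in H(\A)$ such that $E(I(\phi_H)f)(h_0)\neq0$, and put
\[
P_j(g)=\sum_{\gamma\in G(F^+)}\phi^{(j)}(h_0^{-1}\gamma g).
\]
The function $\phi^{(1)}$ is integrable and is fixed by left convolution with a suitable test function. Hence its series of absolute values is bounded on $G(\A)$. This series dominates all the others. The term of $\gamma\notin H(F^+)$ tends to zero pointwise on $H(\A)$. By dominated convergence,
\[
\lim_j\int_{[H]}P_j\,E(f)=\int_{H(\A)}\phi_H(h)\,E(f)(h_0h)\,dh=E(I(\phi_H)f)(h_0)\neq0.
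\]
For the second equality, note that $\phi_H$ is finite under left translation by a maximal compact subgroup. The integral may therefore be computed in a finite-dimensional subspace of $I$.

Each $P_j$ is a cusp form. So there is a cuspidal $\pi$ with non-zero period against $E(f)$. It has the chosen archimedean components, lies in the chosen blocks, and is spherical outside $S$. By \eqref{unfold} it is generic. Its base change $\Psi$ is supercuspidal above $w_0$, hence cuspidal. It is orthogonal of type $a$ \cite{Mok}, and tempered \cite{Car}. The assertion on cuspidal supports is the compatibility of local base change with parabolic induction \cite{CPSS}. The local integrals converge by (Z1), so \eqref{unfold} gives the non-vanishing.
\end{proof}

\section{Rational structures and Whittaker periods}

\subsection{Settings}

\begin{df}
A \emph{frame} is an isobaric sum $\Pi^\#$ of distinct orthogonal cuspidal representations, of total rank $2r+1$. We write $A$ for its type.

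A \emph{system} of rank $k$ is a family of pairs $(\tau_i,m_i)$, with $\tau_i$ cuspidal of rank $k_i$ and $\sum k_i=k$. We require $m_1\geq1$. For $i\geq2$ we require $\tau_i\not\cong\check\tau_i$ and one of the following:
\begin{itemize}
\item $m_i=1$ and $\tau_i$ is a character;
\item $m_i=\half$ and $\tau_i$ is tempered. Moreover, at each non-split finite place in $S$, no member of its cuspidal support is conjugate self-dual up to unramified twist.
\end{itemize}
The system is \emph{exceptional} if $m_1=1$ and $\check\tau_1\cong\tau_1$.

A system of rank $r$ \emph{fits} the frame if, at each $\sigma$, its intervals have integral endpoints and can be numbered so that
\begin{equation}\label{fit}
A_1\geq A_2\geq J_1\geq A_3\geq A_4\geq J_2\geq\dots\geq J_r\geq A_{2r+1},
\end{equation}
and if every interval of length $1$ has both endpoints among the $A_i$. For a system of rank $r+1$ we ask the same, with one more interval $J_0\geq A_1$, and we ask that the system is not exceptional.
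\end{df}

Fix a system which fits a frame. Put $s_i=m_i-\half$, and define $\tau$ and $I$ as in Section 3. Then
\[
L^S(\half,\Pi^\#\times\tau)=\prod_iL^S(m_i,\Pi^\#\times\tau_i).
\]
Different $\tau_i$ have different types, so $\tau_i\not\cong\tau_j,\check\tau_j$ for $i\neq j$. The aim of this section is the following result.

\begin{prop}\label{cross}
Let $\Pi^\#$ and $\Pi_0^\#$ be frames of the same type. Consider the systems of rank $r$ or $r+1$ which fit them and for which both values below are non-zero. The class of
\[
L^S(\half,\Pi^\#\times\tau)\big/L^S(\half,\Pi_0^\#\times\tau)
\]
in $\C^\times/\Qb^\times$ is the same for all these systems.
\end{prop}

We use the Shimura varieties of $G$ and $H$ defined by $\Sigma$. A parameter $\mu=(\mu_\sigma)$ gives an automorphic vector bundle $\mathcal E(\mu)$. Its canonical and subcanonical extensions to toroidal compactifications are defined over $\Qb$, as are the Hecke operators \cite{Har86,Har89}. We need three facts.
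\begin{enumerate}
\item[(C1)] $H^i(\mathcal E(\mu)^{can})=H^i(\mu,\mathcal A)$, where $\mathcal A$ is the space of automorphic forms \cite{Su}.
\item[(C2)] Dolbeault forms which have moderate growth, with all their derivatives, compute the cohomology of $\mathcal E(\mu)^{can}$. Those with rapid decay compute that of $\mathcal E(\mu)^{sub}$. Serre duality is integration, up to a constant whose class modulo $\Qb^\times$ depends only on the group and the parameter \cite{Har90}.
\item[(C3)] A map $\delta$ as in Proposition \ref{arch} defines a homogeneous differential operator over $\Qb$, followed by restriction to the smaller variety \cite[\S7]{Har86}. It acts on both kinds of cohomology.
\end{enumerate}
For the last sentence, choose compatible compactifications. The algebra $\g$ acts on the canonical extension of the principal bundle by logarithmic vector fields, and these preserve the ideal of the boundary. On Dolbeault forms the induced map is given by a lift of $\delta$ to the Koszul resolutions. Strictly speaking, the smaller Shimura datum is that of $G_0\times U(1)$, and we evaluate at the identity of $U(1)$. This multiplies the rational structure by a CM period which depends only on the two archimedean parameters.

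\subsection{The cuspidal class}
By descent \cite[Theorem 3.1]{GRS}, there is a generic cuspidal representation $\pi$ of $G(\A)$ with base change $\Pi^\#$. Each $\pi_\sigma$ is the generic member of its tempered packet, so its signs alternate \cite{Vog}. Thus $\pi_\sigma=\pi(A)$ in the notation of Section 2. Fix a generator $\omega$ of $H^{dq}(A,\pi_\infty)$, where $q=r(r+1)/2$, and a Whittaker functional on $\pi_\infty$. Both choices depend only on $A$.

\begin{lem}\label{cusp}
The representation $\pi_f$ is defined over $\Qb$. There is $p(\Pi^\#)\in\C^\times$ such that the class $p(\Pi^\#)^{-1}[\omega\otimes\varphi_f]$ in $H^{dq}(\mathcal E(A)^{sub})$ is rational whenever the Whittaker function of $\varphi_f$ has algebraic values.
\end{lem}
\begin{proof}
The Hecke eigenvalues of an Eisenstein series belong to an isobaric sum containing some $\rho\boxplus\check\rho$. This does not happen for $\Pi^\#$ or its dual \cite{JS81}. By (C1) and Serre duality, the generalized eigenspace of $\Pi^\#$ in $H^{dq}(\mathcal E(A)^{sub})$ therefore equals its cuspidal part. It is defined over $\Qb$.

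By \cite{Mok}, the cuspidal representations which contribute have multiplicity one, and their archimedean components lie in the packet of $\pi(A)$. The bundle determines such a component up to the order of the signs in each pair of equal entries. By \eqref{fit}, all these pairs are ordered $+-$ in $\pi(A)$, and reversing one raises the degree. So only $\pi_\infty$ contributes in degree $dq$. The eigenspace is then multiplicity-free, and its summand $\pi_f$ is defined over $\Qb$. The Whittaker model gives a second $\Qb$-structure on $\pi_f$. By Schur's lemma the two differ by a scalar.
\end{proof}

\subsection{The Eisenstein class}
In the exceptional case the Eisenstein series may have a pole, like the classical series of weight two. We avoid it at two auxiliary places. For a split place $w\notin S$, the representation $I_w$ is a standard module of $GL_{2r}$. Its unique generic constituent $I_w^{gen}$ is a submodule \cite{JS83}.

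\begin{lem}\label{place}
In the exceptional case there are infinitely many split places $w$ such that $Z_w(\cdot,\cdot,0)$ is non-zero on $\pi_w\otimes I_w^{gen}$, for both frames $\Pi^\#$ and $\Pi_0^\#$.
\end{lem}
\begin{proof}
If the form vanishes there, then $\Hom_{GL_{2r}}(\pi_w\otimes B,\C)\neq0$ for some non-generic constituent $B$ of $I_w$. Filter $\pi_w$ by its Bernstein--Zelevinsky derivatives. The Gelfand--Graev piece does not pair with $B$, so one of the other pieces does. Comparing cuspidal supports gives Satake parameters $\alpha$ of $\pi_w$ and $\gamma$ of $I_w$ with $\alpha\gamma=q_w^{\pm1/2}$.

We have $q_w^{-1/2}<|\alpha|<q_w^{1/2}$. All the $\tau_i$ are tempered in the exceptional case, using \cite{Car} for $\tau_1$. Hence $\gamma$ comes from some $\tau_i$ with $m_i=1$, and the Satake matrix of $\Pi^\#\times\tau_i$ has the eigenvalue $1$ at a place above $w$.

A weakly regular orthogonal representation has a $p$-adic Galois representation whose Frobenius eigenvalues are its Satake parameters, and whose generalized Hodge--Tate weights are its parameters up to sign \cite[\S6.11]{BoP}. The same holds for characters of integral type. Let $\varrho$ be the sum of the Galois representations of $\Pi^\#\times\tau_i$ and $\Pi_0^\#\times\tau_i$, for $m_i=1$, and of their conjugates by $c$. By \eqref{fit}, no weight of $\varrho$ is zero. The Sen operator lies in the Lie algebra of the image, tensored with $\C_p$ \cite{Sen}. So $\det(1-\varrho(g))$ is not identically zero. Chebotarev's theorem gives the required places.
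\end{proof}

In the exceptional case, add two such places $w_1,w_2$ to $S$. This changes our $L$-values by elements of $\Qb^\times$. Let $I_S$ be the product of the $I_v$ over the finite places in $S$. Let $I'\subset I_S$ be obtained by replacing $I_{w_1}$ and $I_{w_2}$ by their generic submodules. In the other cases put $I'=I_S$.

We have $I_\infty=I(\mu)$, where $\mu^\pm$ consists of the numbers $b\pm s_i$ and $b$ runs over the parameters of the $\tau_i$. Put $q'=k(k-1)/2$ and fix a generator $\omega'$ of $H^{dq'}(\mu,I_\infty)$. All vectors are spherical outside $S$.

\begin{lem}\label{eis}
For $f\in I_\infty\otimes I'$ the series $E(f,z)$ is holomorphic at $z=0$, and $f\mapsto E(f,0)$ is equivariant. There is $p(\tau)\in\C^\times$ such that $p(\tau)^{-1}[E(\omega'\otimes f,0)]$ is rational in $H^{dq'}(\mathcal E(\mu)^{can})$ whenever $f\in I'$ has algebraic values.
\end{lem}
\begin{proof}
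Let $P$ be the parabolic subgroup with Levi factor $\prod GL_{k_i}$. Let $\mathcal A_\tau$ be the generalized eigenspace of $I$ in the automorphic forms which are spherical outside $S$. Let $\mathcal I$ be the corresponding space of vectors in the representation induced from $\bigotimes\tau_i\|\cdot\|^{s_i}\otimes\C[\mathfrak a_P]$. One component of the constant term along $P$ is an equivariant map $\kappa:\mathcal A_\tau\to\mathcal I$.

\emph{The kernel of $\kappa$.} By \cite{JS81} and \cite{Mok}, a cuspidal support with these Hecke eigenvalues is associate to $\bigotimes\tau_i\|\cdot\|^{s_i}$, with one possible exception. In the exceptional case, $\tau_1\|\cdot\|^{1/2}$ may be replaced by a cuspidal representation of $U(k_1,k_1)$ with Arthur parameter $\tau_1[2]$. The forms with a given support are spanned by the Taylor coefficients of the Eisenstein series at the dominant point, after clearing poles \cite[Theorem 1.4]{FS}.

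Consider the series induced from $P$, in the variables $z_i$ near $s_i$. A rank-one intertwining operator has no pole on the unitary axis, and it has none to the right unless its datum is self-associate \cite[IV.3.11--12]{MW}. This leaves only the root $2z_1$, when $\check\tau_1\cong\tau_1$. For $s_1>\half$ the local intertwining integrals and the Asai Euler product converge. So the only possible singularity is a simple pole along $z_1=\half$ in the exceptional case. By the functional equation, its residue is an Eisenstein series induced from the $\tau_i$ with $i\geq2$ and from a residual representation with parameter $\tau_1[2]$.

Our datum has trivial stabilizer in the Weyl group. So $\kappa$ sends the Laurent coefficient of multi-index $\alpha\geq0$ to $f$ times the corresponding monomial in $\C[\mathfrak a_P]$, divided by $\alpha!$. It kills the polar coefficients. Thus $\kappa$ is surjective, and it is bijective outside the exceptional case. In the exceptional case, the constituents of its kernel at $w_1$ and $w_2$ occur in representations induced from a Speh representation. None of them is generic.

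\emph{The Eisenstein map.} The residue of $E(f,z)$ at $z=0$ is equivariant in $f$ and lies in $\ker\kappa$. So it vanishes as soon as one of $f_{w_1},f_{w_2}$ lies in the generic submodule. Let $g$ be an element of the group or of the Lie algebra at a single place. Then $g\cdot f_z-(gf)_z=zf_z'$, and $f_0'$ still lies in the generic submodule at $w_1$ or at $w_2$. This proves the first assertion.

\emph{Multiplicity one.} Repeat the proof of Lemma \ref{shapiro} for $\mathcal I$. In the lowest degree one meets the invariants of the split torus in $\C[\mathfrak a_P]$, which are the constants. Hence $H^{dq'}(\mu,\mathcal I)=I_S$. There is no non-zero map from $I'$ to a subquotient of $H^{dq'}(\mu,\ker\kappa)$. We obtain an injection
\[
\Hom\big(I',H^{dq'}(\mu,\mathcal A_\tau)\big)\hookrightarrow\Hom(I',I_S),
\]
which sends the Eisenstein map to the inclusion.

We claim that each $I_v$ is a standard module. The factors with $s_i>0$ have positive exponents. If $s_1>\half$ they are in Langlands order. If $s_1=\half$, their product is a twist of an irreducible generic unitary representation. The factors with $s_i=0$ induce an irreducible tempered representation of a smaller unitary group. This is clear at split places, and at the others the $R$-group is trivial by the condition on cuspidal supports \cite{Gol}. This proves the claim.

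The Langlands quotient is the only irreducible quotient of $I_v$ and occurs once, so $I_v$ has only scalar endomorphisms. Likewise $I_w^{gen}$ occurs once in $I_w$. Hence both $\Hom$ spaces above are lines. By (C1) the first is defined over $\Qb$, so a multiple of the Eisenstein map is rational.
\end{proof}

\subsection{Proof of Proposition \ref{cross}}
The zeta integral at $\sigma$ is non-zero by (Z1). Suppose first that $k=r$. The integral is then a map $\pi(A)\to I_\sigma^\vee=I(\beta)$, where
\[
\beta_{2j-1}=\max J_j-\half,\qquad\beta_{2j}=\min J_j+\half.
\]
By \eqref{fit} we are in case (i) of Proposition \ref{arch}, with $\lambda=A$.

Suppose next that $k=r+1$. The integral is then a map $I_\sigma\to\pi(A)^\vee$. Describe the two real groups by $\bar\sigma$ and the opposite hermitian form. This exchanges the signs, negates the parameters and preserves $\p^-$. We are then in case (ii), with $\beta=A$, $\lambda_{2j+1}=\max J_j-\half$ and $\lambda_{2j+2}=\min J_j+\half$.

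In either case, apply $\delta$ to the class on the larger group and pair the result with the class on the smaller group. The cuspidal class is subcanonical, so this is a Serre duality pairing. By (C2) and (C3) it is a constant times a finite sum of integrals \eqref{unfold} at $z=0$. The resulting archimedean factor at $\sigma$ is the duality pairing of $T\circ\omega\circ\delta$, in the notation of Proposition \ref{arch}, with a generator of the dual line. It is non-zero by that proposition.

At the finite places in $S$ choose data with algebraic values and with $Z_v\in\Qb^\times$. This is possible by (Z2) and Lemma \ref{place}. Serre duality is defined over $\Qb$, so Lemmas \ref{cusp} and \ref{eis} give
\[
c_\infty\,c(\tau,0)\,L^S(\half,\Pi^\#\times\tau)\sim p(\Pi^\#)\,p(\tau).
\]
Here $c_\infty\neq0$ depends only on $A$ and on the archimedean choices for $\tau$. The same relation holds for $\Pi_0^\#$. So the ratio in the proposition is equivalent to $p(\Pi^\#)/p(\Pi_0^\#)$. \qed

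\section{Factorization of the periods}

Let $\Pi$ be weakly regular and orthogonal, of type $a$. Fix distinct orthogonal characters $\chi_1,\dots,\chi_n$, different from $\Pi$, such that $\chi_i$ has type $a_i$. Put $\Pi_0=\boxplus\chi_i$. For $m\geq1$ critical for $\Pi\times\Pi'$, define
\[
D(\Pi',m)=L^S(m,\Pi\times\Pi')\big/L^S(m,\Pi_0\times\Pi').
\]
For a family of pairs, $D$ denotes the product of these ratios. We are about to place $\Pi$ in a frame. Lemma \ref{cusp} then shows that its Satake parameters are algebraic, so the class of $D$ modulo $\Qb^\times$ does not depend on $S$.

\subsection{The basic lemma}

\begin{lem}\label{basic}
Let $\mathcal T$ and $\mathcal T'$ be systems of the same rank $e$, with all $m_i\geq1$. Suppose that at each $\sigma$ there are $e$ intervals with integral endpoints and disjoint interiors, each contained in a gap of $\Pi$. Suppose that each of them contains exactly one interval of $\mathcal T$ and one of $\mathcal T'$. Then $D(\mathcal T)\sim D(\mathcal T')$.

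Moreover, $D(y,1)\sim1$ for every character $y$ of integral type whose interval lies in an unbounded gap at each $\sigma$.
\end{lem}
\begin{proof}
Fix a conjugate self-dual character of type $\half$. Enlarge $S$ so that it contains the ramification of this character and consists of all places above a finite set of places of $\mathbb Q$. Multiply the character by a highly ramified Dirichlet character composed with the norm. We obtain a character $\nu$ of type $\half$, unramified outside $S$, such that $\nu\nu^c$ has order greater than $8n+2$ on the units at every finite place above $S$. Multiplying orthogonal characters by $\nu\nu^c$ gives characters $y\neq\check y$ of any integral type, unramified outside $S$.

\emph{Step 1: the long gaps.} At each $\sigma$, start from the $e$ given intervals. In each gap of $\Pi$ of length at least $2$ which contains none of them, reserve an interval of length $2$ with integral endpoints. This includes the two unbounded gaps.

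\emph{Step 2: the gaps of length one.} Apply Proposition \ref{aux} $n$ times to $\Theta=(\Pi\boxplus\Pi_0)\otimes\nu$, and twist the results by $\nu$. This gives tempered cuspidal representations $Y_1,\dots,Y_n$ of rank $4n+1$ with
\[
L^S(\half,\Pi\times Y_i)\,L^S(\half,\Pi_0\times Y_i)\neq0.
\]
By the choice of $\nu$, the pairs $(Y_i,\half)$ satisfy the conditions for membership in a system.

Their types are at our disposal, subject to regularity. At each $\sigma$ there are fewer than $n$ gaps of length $1$. We arrange that each of them is an interval of exactly one $(Y_i,\half)$, and that each $Y_i$ serves at most one such gap. We place all other intervals of the $Y_i$ far below the previous ones and far from each other. We then reserve further intervals of length $2$, still lower, until the total number $r_0$ of intervals is the same at all $\sigma$.

\emph{Step 3: the missing points.} At each $\sigma$, the complement of the interiors of the $r_0$ intervals has $r_0+1$ components. Every gap of positive length contains an interval. Since $\Pi$ is weakly regular, each component contains at most two of the $a_i(\sigma)$, and the lowest contains none. Add integers, with repetitions allowed, until the lowest component has one point and each of the others has two.

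The components next to the distant intervals contain no $a_i(\sigma)$. So we can include among the new points all the endpoints of the distant intervals of length $1$. The endpoints of the other intervals of length $1$ are parameters of $\Pi$. We have added $u=2r_0+1-n$ points at each $\sigma$.

Put $l=n(4n+1)$ and apply Proposition \ref{aux} to $\Theta=\boxplus Y_i$. We obtain orthogonal cuspidal representations $X_1,\dots,X_u$ of rank $2l+1$ with
\[
L^S(\half,X_j\times Y_i)\neq0\quad\text{for all }i,j.
\]
We choose the type of $X_j$ so that its first parameter at $\sigma$ is the $j$-th new point. We place the other $2lu$ parameters far below everything else and far from each other. Reserving $lu$ more intervals of length $2$ among them restores the pattern \eqref{fit}, with $r=r_0+lu$.

\emph{Step 4: comparison.} The number of reserved intervals is the same at each $\sigma$. Realize them as the intervals of pairs $(y,1)$ with $y\neq\check y$. Let $\mathcal U$ consist of these pairs and of the $(Y_i,\half)$. Put
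\[
\Pi^\#=\Pi\boxplus X_1\boxplus\dots\boxplus X_u,\qquad\Pi_0^\#=\Pi_0\boxplus X_1\boxplus\dots\boxplus X_u.
\]
These are frames of the same type, and the systems $\mathcal T\cup\mathcal U$ and $\mathcal T'\cup\mathcal U$ fit them. The central values which occur are non-zero by Steps 2 and 3. All other values are taken at critical points $m\geq1$, so they are non-zero as well. In Proposition \ref{cross} the factors involving the $X_j$ cancel, and the factors involving $\mathcal U$ are common to the two systems. This gives $D(\mathcal T)\sim D(\mathcal T')$.

\emph{Step 5: unbounded gaps.} Take $e=1$ and use the convex hull of two intervals in the same gap. The first assertion shows that the class of $D(y,1)$ depends only on the gaps which contain the intervals of $y$.

The ratio $D$ does not depend on $\Sigma$, and replacing $\sigma$ by $\bar\sigma$ exchanges the two unbounded gaps. So we may assume that $y$ lies in the upper gap at every $\sigma$. Carry out Steps 1 to 4 with $\mathcal T$ consisting of one character which is not conjugate self-dual. We may then assume that $y\neq\check y$, that $y$ is unramified outside $S$, and that its intervals lie above $A_1$. The system $\mathcal T\cup\mathcal U$ of rank $r$ and the system $\mathcal T\cup\mathcal U\cup\{(y,1)\}$ of rank $r+1$ both fit our frames. Proposition \ref{cross} gives $D(y,1)\sim1$.
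\end{proof}

\subsection{Factorization}

\begin{prop}\label{factor}
There are numbers $\Delta^{(j)}(\sigma)\in\C^\times$, for $\sigma\in\Sigma$ and $j\in J(\Pi,\sigma)$, with $\Delta^{(0)}(\sigma)\sim\Delta^{(n)}(\sigma)\sim1$ and with the following property. Let $\Pi'$ be cuspidal, not necessarily polarized. If $m\geq1$ is critical for $\Pi\times\Pi'$ and $\Pi'$ is $2m$-regular, then
\begin{equation}\label{reduction}
L^S(m,\Pi\times\Pi')\sim\prod_{\sigma,j}\Delta^{(j)}(\sigma)^{sp(j,\Pi;\Pi',\sigma)}\prod_{i=1}^nL^S(m,\Pi'\otimes\chi_i).
\end{equation}
\end{prop}
\begin{proof}
We first use Lin's exchange argument \cite[\S7.1]{Lin}. At each $\sigma$ choose a set $B_\sigma$ of at least three intervals of length $2$, with integral endpoints and disjoint interiors, each contained in a gap. We ask that every gap indexed by $J(\Pi,\sigma)$ contains one of them. For $x\in\prod B_\sigma$, let $D(x)\in\C^\times/\Qb^\times$ be the class of $D(y,1)$ for a character with intervals $x$. By Lemma \ref{basic}, it depends only on the gaps containing these intervals.

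Fix $\sigma_0$ and two distinct elements $t,t'$ of $B_{\sigma_0}$. For $x\in\prod_{\sigma\neq\sigma_0}B_\sigma$, put $g(x)=D(t,x)/D(t',x)$. If $x$ and $x'$ differ at every place, Lemma \ref{basic} with $e=2$ gives
\[
D(t,x)\,D(t',x')=D(t',x)\,D(t,x').
\]
So $g(x)=g(x')$. Any two elements differ at every place from some third one, so $g$ is constant.

Hence $D$ is a constant times a product of functions $\Delta^{(j)}(\sigma)$ of the individual gaps. Normalize them by $\Delta^{(0)}(\sigma)=1$. The second assertion of Lemma \ref{basic} shows first that the constant is algebraic, and then that $\Delta^{(n)}(\sigma)\sim1$.

Now let $\Pi'$ be as in the statement. Choose characters $y_k\neq\check y_k$ of integral type, for $1\leq k\leq n'$, such that the interval of $(y_k,1)$ lies inside the $k$-th interval of $(\Pi',m)$ at each $\sigma$. The intervals of $(\Pi',m)$ have disjoint interiors. So Lemma \ref{basic} gives $D(\Pi',m)\sim\prod_kD(y_k,1)$, which is \eqref{reduction}.
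\end{proof}

\section{Final conclusion}

Let $\Pi$ be weakly regular and polarized. It is the twist of an orthogonal representation by a character, and this character can be moved to $\Pi'$. So \eqref{reduction} holds for $\Pi$, with suitable characters $\chi_i$ of type $a_i$. Define
\begin{equation}\label{def}
P^{(j)}(\Pi,\sigma)=\Delta^{(j)}(\sigma)\prod_{i\leq n-j}p(\check\chi_i,\bar\sigma)\prod_{i>n-j}p(\check\chi_i,\sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\Pi'=\eta$ in \eqref{reduction} and apply \eqref{blasius} to each $\chi_i\eta$. The inequality $a_i(\sigma)+b(\sigma)<0$ holds exactly for $i>n-I(\sigma)$. This gives the first property. The second holds because $\Delta^{(0)}(\sigma)\sim\Delta^{(n)}(\sigma)\sim1$, and because $\prod\chi_i$ has the same type as $\xi_\Pi$.

For uniqueness, fix $\sigma$ and $j\in J(\Pi,\sigma)$. There is a character $\eta$ for which $1$ is critical, with $I(\sigma)=j$ and $I=0$ at the other places. The two properties express $P^{(j)}(\Pi,\sigma)$ in terms of $L^S(1,\Pi\otimes\eta)$, a power of $2\pi i$ and CM periods.
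\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $I_i(\sigma)=\#\{k:a_i(\sigma)+b_k(\sigma)<0\}$. Theorem \ref{A} applies to $\Pi'$, so the last product in \eqref{reduction} is equivalent to
\[
(2\pi i)^{nn'md}\prod_\sigma\prod_{i=1}^nP^{(I_i(\sigma))}(\Pi',\sigma)\,p(\check\chi_i,\sigma)^{I_i(\sigma)}p(\check\chi_i,\bar\sigma)^{n'-I_i(\sigma)}.
\]
The number of $i$ with $I_i(\sigma)=k$ is $sp(k,\Pi';\Pi,\sigma)$. This accounts for the periods of $\Pi'$. We also have
\[
I_i(\sigma)=\sum_{j>n-i}sp(j,\Pi;\Pi',\sigma),\qquad n'-I_i(\sigma)=\sum_{j\leq n-i}sp(j,\Pi;\Pi',\sigma).
\]
By \eqref{def}, the CM periods and the powers of the $\Delta^{(j)}(\sigma)$ in \eqref{reduction} therefore combine to $\prod_{\sigma,j}P^{(j)}(\Pi,\sigma)^{sp(j,\Pi;\Pi',\sigma)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $J(\Pi,\sigma)=\{0,n\}$. The only split indices which can be non-zero are $sp(n,\Pi;\Pi',\sigma)=k(\sigma)$, $sp(0,\Pi;\Pi',\sigma)=n'-k(\sigma)$ and $sp(k(\sigma),\Pi';\Pi,\sigma)=n$. Insert the second part of Theorem \ref{A} into Theorem \ref{B}.
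\end{proof}

\end{document}
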